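\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathtools,hyperref}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ol}{\overline}
\newcommand\Define[1]{\textbf{#1}}

\newcounter{counter}
\theoremstyle{definition}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[counter]{Proposition}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{definition}[counter]{Definition}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem{example}[counter]{Example}
\newtheorem{remark}[counter]{Remark}

\begin{document}
\title{Ordered abstract probabilities by local comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Effect monoids axiomatise the sum, complement and product of probabilities. Westerbaan, Westerbaan and van de Wetering proved that an $\omega$-complete effect monoid embeds into the direct sum of a Boolean algebra and an algebra of continuous $[0,1]$-valued functions, and that a directed-complete one is such a direct sum. We give a short proof of both statements, in which the only external theorem is Stone's representation of Boolean algebras. Any two elements are comparable near each point of the Stone space of the idempotents, so the value of an element at a point can be defined as a Dedekind cut. This makes division, normality of the product, convex structure and ordered vector spaces unnecessary. The same argument determines every $\omega$-complete effect monoid up to isomorphism, and it does not use associativity of the product.
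\end{abstract}

\section{Introduction}

Probabilities can be added when their sum is at most one, they have complements, they can be multiplied, and increasing sequences of them have limits. An abstract structure with these four features is called an $\omega$-complete effect monoid. Its axioms make no mention of real numbers. Nevertheless, Westerbaan, Westerbaan and van de Wetering~\cite{WWW} showed that every such structure is built from Boolean truth values and continuous functions into $[0,1]$. Their theorem has been applied to effectus theory~\cite{CWW}, sequential effect algebras~\cite{SEA}, the reconstruction of quantum theory~\cite{reconstruction} and a categorical description of the unit interval~\cite{interval}.

The proof in~\cite{WWW} has two stages. The first develops floors, ceilings, lattice operations and a partial division in order to show that multiplication preserves suprema. This is used to decompose the effect monoid along a maximal orthogonal family of idempotents, and to put a real scalar action on the non-Boolean pieces. The second stage passes to an order unit space by the theorem of Gudder and Pulmannov\'a~\cite{GP}, obtains norm completeness from a lemma of Wright~\cite{Wright}, applies Yosida's representation theorem~\cite{Yosida}, and finally identifies the product. As noted in~\cite{WWW}, Kadison's theorem~\cite{Kadison} can replace Yosida's. The account in~\cite[\S5.1]{thesis} has the same two stages, and we know of no proof that avoids them.

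In this paper we write down the representing functions directly. The idempotents of the effect monoid are the clopen subsets of a Stone space. Near any point of this space, any two elements are comparable. If the unit can be halved near the point, we measure an element by comparing it with the dyadic fractions of the unit. If it cannot, every element equals $0$ or $1$ near the point. The resulting real values add, multiply and vary continuously, and they determine the element.

Several ingredients come from earlier work. The basic facts on sums and idempotents, the ceiling, and the use of halvable idempotents and their dyadic fractions are from~\cite{WWW}. So is the iteration in our Proposition~\ref{prop:compare}: it is used there to construct infima, and the idempotent we need appears in passing in that proof. We reprove what we use. Comparison by means of central elements, called \emph{general comparability}, is a standard tool for ordered groups~\cite{Goodearl} and effect algebras~\cite{Dvurecenskij,JP}. Our Theorem~\ref{thm:representation} is analogous to the representation of Dedekind $\sigma$-complete lattice-ordered groups by Goodearl, Handelman and Lawrence~\cite{GHL,Goodearl}, and Jen\v{c}ov\'a and Pulmannov\'a~\cite{JP} derive dyadic spectral resolutions from a form of comparability. Measuring by cuts goes back to H\"older~\cite{Holder}. Proving a state multiplicative by a uniqueness argument is familiar from ordered algebras~\cite{Kadison,Schoetz}. Our contribution is to isolate comparability at the outset and to derive the whole theorem from it inside the effect monoid.

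\section{Preliminaries}

\begin{definition}
An \Define{effect algebra}~\cite{FB} is a set with a partial, commutative and associative sum $\ovee$, a neutral element $0$, and an element $1$, such that
\begin{itemize}
\item for each $a$ there is exactly one $a^\perp$ with $a\ovee a^\perp=1$;
\item $a\ovee 1$ exists only for $a=0$.
\end{itemize}
We put $a\leq b$ if $a\ovee c=b$ for some $c$. The effect algebra is \Define{directed complete} if all non-empty directed subsets have suprema, and \Define{$\omega$-complete} if the countable ones do, or equivalently the increasing sequences.
\end{definition}

We use the elementary rules of~\cite{FB} without comment. The relation $\leq$ is a partial order with bounds $0$ and $1$, reversed by the involution $(\ )^\perp$. Sums can be cancelled, so the element $c$ above is unique; it is written $b\ominus a$. The sum $a\ovee b$ exists iff $a\leq b^\perp$, and it is monotone in both arguments. The $n$-fold sum of $a$ is written $na$.

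\begin{definition}
A map $f$ between effect algebras is \Define{additive} if, whenever $a\ovee b$ exists, $f(a)\ovee f(b)$ exists and equals $f(a\ovee b)$. An \Define{effect monoid} is an effect algebra with an associative product $ab$ that has unit $1$ and is additive in each argument. A \Define{morphism} of effect monoids is an additive map preserving $1$ and products. It is an \Define{embedding} if it reflects the order; a surjective embedding is an isomorphism.

An element $a$ is \Define{idempotent} if $aa=a$, and \Define{halvable} if $a=h\ovee h$ for some $h$.
\end{definition}

Additive maps are monotone. Hence the product is monotone in each argument, and $ab\leq a$ and $ab\leq b$.

\begin{example}
A Boolean algebra is an effect monoid, with disjoint join as sum and meet as product. For a compact Hausdorff space $X$, the set $[0,1]_{C(X)}$ of continuous maps $X\to[0,1]$ is an effect monoid under the pointwise operations. So is
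\[
E(X,Y)\equiv\{f\in[0,1]_{C(X)}\ ;\ f(Y)\subseteq\{0,1\}\}
\]
for any closed $Y\subseteq X$. The \Define{direct sum} $M_1\oplus M_2$ of effect monoids is their Cartesian product.
\end{example}

A compact Hausdorff space is \Define{extremally disconnected} if all open sets have open closure, and \Define{basically disconnected} if all cozero sets $\{x\,;\,f(x)\neq0\}$ of continuous real functions do. It is a \Define{Stone space} if its clopen sets form a basis. Stone's theorem~\cite{Stone} says that every Boolean algebra is isomorphic to the algebra of clopens of a Stone space.

\begin{remark}\label{rem:stone}
Suppose a family of clopens of a Stone space has union $V$, and has a join $p$ among the clopens. Then $p=\cl V$, since otherwise we could remove from $p$ a non-empty clopen contained in $p\setminus\cl V$. Every open set is a union of clopens, and every cozero set, being open and $\sigma$-compact, is a countable such union. So the Stone space of a complete Boolean algebra is extremally disconnected, and that of an $\omega$-complete one is basically disconnected.
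\end{remark}

\section{Overview}

Our goal is to prove the two main theorems of~\cite{WWW}.

\begin{theorem*}
Every $\omega$-complete effect monoid embeds into $[0,1]_{C(Z)}\oplus B$, for a basically disconnected compact Hausdorff space $Z$ and an $\omega$-complete Boolean algebra $B$ (see Theorem~\ref{thm:omega}).
\end{theorem*}

\begin{theorem*}
Every directed-complete effect monoid is isomorphic to $[0,1]_{C(Z)}\oplus B$, for an extremally disconnected compact Hausdorff space $Z$ and a complete Boolean algebra $B$ (see Theorem~\ref{thm:directed}).
\end{theorem*}

Both follow from one sharper statement: every $\omega$-complete effect monoid is isomorphic to some $E(X,Y)$.

Section~\ref{sec:basic} constructs the space $X$, and Section~\ref{sec:compare} proves comparability. In Section~\ref{sec:cuts} we assign a continuous function on $X$ to each element, and in Section~\ref{sec:representation} we show that this gives the isomorphism. Section~\ref{sec:main} deduces the main theorems.

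Throughout, $M$ is an $\omega$-complete effect monoid and $P$ is its set of idempotents.

\section{Basic results}\label{sec:basic}

\begin{lemma}\label{lem:sums}
The following hold in $M$.
\begin{enumerate}
\item Let $(a_i)$ and $(b_i)$ be increasing families over a countable directed set, such that every $a_i\ovee b_i$ exists. Then $\bigvee_i a_i\ovee\bigvee_i b_i$ exists and equals $\bigvee_i(a_i\ovee b_i)$. If $M$ is directed complete, countability is not needed.
\item If $c_0\leq c_1\leq\dotsb$ and $d\leq c_{n+1}\ominus c_n$ for all $n$, then $d=0$. In particular, $d=0$ if $nd$ exists for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $a$, the map $a\ovee(\ )$ is an order isomorphism from $[0,a^\perp]$ to $[a,1]$. It preserves the suprema in question, because these exist in $M$ and lie in the respective intervals. By directedness, every $a_i\ovee b_j$ exists and is below some $a_k\ovee b_k$. Taking the supremum first over $j$ and then over $i$ gives point~1.

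For point~2, let $c\equiv\bigvee_n c_n$. By point~1 we have $c\ovee d=\bigvee_n(c_n\ovee d)\leq c$, so $d=0$.
\end{proof}

\begin{lemma}\label{lem:idempotents}
An element $p$ is idempotent iff $pp^\perp=0$, and then $pa=p\wedge a$ for all $a\in M$. The set $P$ is a Boolean algebra with complement $(\ )^\perp$, and it is closed under all suprema that exist in $M$.
\end{lemma}
\begin{proof}
Since $p=pp\ovee pp^\perp=pp\ovee p^\perp p$, the conditions $pp=p$, $pp^\perp=0$ and $p^\perp p=0$ are equivalent. In particular, $P$ is closed under complements. If $p\in P$ and $c\leq p,a$, then $p^\perp c\leq p^\perp p=0$, so $c=pc\leq pa$. Thus $pa=p\wedge a$.

For $p,q\in P$ we have $(pq)^\perp=p^\perp\ovee pq^\perp$, so
\[
(pq)(pq)^\perp\ \leq\ pp^\perp\ovee qq^\perp\ =\ 0.
\]
Hence $P$ is closed under meets, and the order-reversing involution $(\ )^\perp$ makes it a complemented lattice. In $P$ we have $p\leq r$ iff $p\wedge r^\perp=0$, because $p=pr\ovee pr^\perp$. It follows that $p\wedge q\leq r$ iff $q\leq(p\wedge r^\perp)^\perp$. So $p\wedge(\ )$ preserves joins, and $P$ is distributive.

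Finally, let $s$ be the supremum in $M$ of a set of idempotents~$p$. Then $p=pp\leq ss$ for each of them, so $s\leq ss\leq s$.
\end{proof}

From now on $X$ is the Stone space of $P$, and we identify each idempotent with its clopen subset of $X$. By Lemma~\ref{lem:idempotents}, $P$ is $\omega$-complete, and it is complete if $M$ is directed complete.

\section{Ceilings and comparability}\label{sec:compare}

The two proofs in this section follow one pattern. We keep adding a product to a running total, and Lemma~\ref{lem:sums} forces that product to vanish in the limit.

\begin{lemma}\label{lem:ceiling}
For every $a\in M$ there is an idempotent $\ceil{a}\geq a$ such that $ab=0$ implies $\ceil{a}b=0$. If $a$ is halvable, so is $\ceil{a}$.
\end{lemma}
\begin{proof}
Put
\[
p_0\equiv0,\qquad p_{n+1}\equiv p_n\ovee ap_n^\perp,\qquad p\equiv\textstyle\bigvee_n p_n.
\]
The sums exist as $ap_n^\perp\leq p_n^\perp$. The element $ap^\perp$ is below every increment $ap_n^\perp$, so $ap^\perp=0$ by Lemma~\ref{lem:sums}. Hence $a=ap\leq p$.

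Suppose $ab=0$. Every increment is below $a$, so $p_nb=0$, and therefore $p_n=p_nb^\perp\leq pb^\perp$ for all $n$. Thus $p\leq pb^\perp$, which means that $pb=0$. The case $b=p^\perp$ shows that $p$ is idempotent, and we set $\ceil{a}\equiv p$.

If $a=h\ovee h$, then $p_n=h_n\ovee h_n$, where $h_n$ is the sum of the $hp_k^\perp$ with $k<n$. By Lemma~\ref{lem:sums}, $\bigvee_n h_n$ is a half of $p$.
\end{proof}

\begin{proposition}\label{prop:compare}
For all $a,b\in M$ there is a $p\in P$ with
\[
pb\leq pa\qquad\text{and}\qquad p^\perp a\leq p^\perp b.
\]
\end{proposition}
\begin{proof}
Put $c_0\equiv0$ and
\[
c_{n+1}\equiv c_n\ovee(a\ominus c_n)(b\ominus c_n).
\]
A product is below both its factors, so by induction $c_n$ is defined and $c_n\leq a,b$. Let $c\equiv\bigvee_n c_n$, and write $a=c\ovee u$ and $b=c\ovee v$. Then $uv$ is below every increment, so $uv=0$ by Lemma~\ref{lem:sums}. For $p\equiv\ceil{u}$ we get $pv=0$ and $p^\perp u=0$. Hence $pb=pc\leq pa$ and $p^\perp a=p^\perp c\leq p^\perp b$.
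\end{proof}

\begin{definition}
For $x\in X$ we write $a\leq_x b$ if $pa\leq pb$ for some idempotent $p$ containing $x$.
\end{definition}

Because $pa=p\wedge a$, the witness $p$ can be replaced by any smaller idempotent containing $x$. Finitely many such inequalities therefore have a common witness. It follows that $\leq_x$ is a preorder extending $\leq$, and that two inequalities can be added when both sums exist. Complementation reverses $\leq_x$, since $pa^\perp=p\ominus pa$. Finally, Proposition~\ref{prop:compare} shows that \emph{$\leq_x$ is total}, as $x$ lies in $p$ or in $p^\perp$.

\section{Halves and cuts}\label{sec:cuts}

To turn the total preorder $\leq_x$ into real numbers we need a scale to compare with.

\begin{definition}
Let $U\subseteq X$ be the union of the halvable idempotents, and let $Y$ be the closed set $X\setminus U$. For $x\in U$ let $D_x$ be the effect algebra of dyadic rationals in $[0,1]$. For $x\in Y$ let $D_x\equiv\{0,1\}$.
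\end{definition}

\begin{lemma}\label{lem:scale}
For each $x\in X$ there is an additive map $D_x\to M$, $r\mapsto\ol r$, such that $\ol1$ is an idempotent containing $x$, and
\begin{enumerate}
\item for all $a\in M$ and $\varepsilon>0$ there are $r,s\in D_x$ with $\ol r\leq_x a\leq_x\ol s$ and $s-r<\varepsilon$;
\item $\ol r\leq_x\ol s$ implies $r\leq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $x\in U$, and pick an idempotent $e=h\ovee h$ containing $x$. Put $h_0\equiv e$ and $h_{n+1}\equiv hh_n$. Then $h_n\leq e$, so $h_{n+1}\ovee h_{n+1}=eh_n=h_n$. Hence $\ol{k/2^n}\equiv kh_n$ is well defined and additive, with $\ol1=e$. Given $a$ and $n$, take the largest $k<2^n$ with $\ol{k/2^n}\leq_x a$. Since $\leq_x$ is total and $a\leq_x\ol1$, we have $a\leq_x\ol{(k+1)/2^n}$. This proves point~1.

Suppose $x\in Y$, and put $\ol0\equiv0$ and $\ol1\equiv1$. For point~1 it suffices to show that $a\leq_x0$ or $a^\perp\leq_x0$, for then we can take $r=s$. By totality and symmetry we may assume that $pa\leq pa^\perp$ for an idempotent $p\ni x$. As $pa\ovee pa^\perp$ exists, so does $pa\ovee pa$. The idempotent $e\equiv\ceil{pa\ovee pa}$ is halvable, so $x\notin e$. Thus $q\equiv p\wedge e^\perp$ contains $x$, and $qa\leq e\wedge e^\perp=0$. So $a\leq_x0$.

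For point~2, in either case, suppose that $r>s$ while $p\ol r\leq p\ol s$ for an idempotent $p\ni x$. Cancelling gives $p\,\ol{r-s}=0$. Choose $2^{-n}\in D_x$ with $2^{-n}\leq r-s$. Then $p\ol1=2^n(p\,\ol{2^{-n}})=0$, which is absurd because $x$ lies in both $p$ and $\ol1$.
\end{proof}

Fix such a map for each $x$. By Lemma~\ref{lem:scale} we can define
\[
\varphi_x(a)\ \equiv\ \sup\{r\,;\,\ol r\leq_x a\}\ =\ \inf\{s\,;\,a\leq_x\ol s\},
\]
where $r$ and $s$ range over $D_x$. For $p\in P$ we have $1\leq_x p$ if $x\in p$, and $p\leq_x0$ if $x\notin p$. So $\varphi_x(p)$ is $1$ in the first case and $0$ in the second.

\begin{proposition}\label{prop:values}
Each $\varphi_x\colon M\to[0,1]$ is a morphism of effect monoids. For each $a\in M$, the function $\hat a\colon x\mapsto\varphi_x(a)$ belongs to $E(X,Y)$.
\end{proposition}
\begin{proof}
\emph{Sums.} Suppose $a\ovee b$ exists. If $\ol r\leq_x a$ and $\ol s\leq_x b$, then
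\[
\ol r\ \leq_x\ a\ \leq\ b^\perp\ \leq_x\ \ol s^{\,\perp}\ \leq_x\ \ol{1-s},
\]
where the last step is witnessed by $\ol1$. So $r+s\leq1$, and adding gives $\ol{r+s}\leq_x a\ovee b$. Hence $\varphi_x(a)+\varphi_x(b)\leq\varphi_x(a\ovee b)$. Conversely, let $a\leq_x\ol r$ and $b\leq_x\ol s$. Either $r+s>1$, or $a\ovee b\leq_x\ol{r+s}$. In both cases $\varphi_x(a\ovee b)\leq r+s$, which gives the opposite inequality.

\emph{Products.} Let $\psi\colon M\to[0,1]$ be any additive map that vanishes on the idempotents not containing $x$. We claim that
\begin{equation}\label{eq:unique}
\psi(a)=\psi(1)\,\varphi_x(a)\qquad\text{for all }a\in M.
\end{equation}
For an idempotent $p\ni x$ we have $\psi(p^\perp a)\leq\psi(p^\perp)=0$, so $\psi(a)=\psi(pa)$. Thus $\psi$ is monotone for $\leq_x$, and $\psi(\ol1)=\psi(1)$. Additivity gives $\psi(\ol r)=r\psi(1)$ for $r\in D_x$. So $\ol r\leq_x a\leq_x\ol s$ implies $r\psi(1)\leq\psi(a)\leq s\psi(1)$, and the claim follows. Since $pb\leq p$, it applies to $\psi(a)\equiv\varphi_x(ab)$, and yields $\varphi_x(ab)=\varphi_x(a)\varphi_x(b)$.

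\emph{Continuity.} Given $x$, $a$ and $\varepsilon$, take $r,s$ as in point~1 of Lemma~\ref{lem:scale}. Choose an idempotent $p\leq\ol1$ containing $x$ with $p\ol r\leq pa\leq p\ol s$. For $y\in p$ we have $\varphi_y(p)=\varphi_y(\ol1)=1$, so $\varphi_y(\ol t)=t$ for all $t\in D_x$ by additivity. Applying $\varphi_y$ gives $r\leq\hat a(y)\leq s$ for all $y\in p$. So $\hat a$ is continuous at $x$.

Lastly, $\hat a(x)\in\{0,1\}$ for $x\in Y$, as $D_x=\{0,1\}$ there.
\end{proof}

\section{Representation theorem}\label{sec:representation}

\begin{proposition}\label{prop:embedding}
The morphism $M\to E(X,Y)$, $a\mapsto\hat a$, is an embedding.
\end{proposition}
\begin{proof}
First suppose $\hat d=0$. By Proposition~\ref{prop:compare} there is a $p\in P$ with $pd^\perp\leq pd$ and $p^\perp d\leq p^\perp d^\perp$. Evaluated at a point of $p$, the first inequality would read $1\leq0$. So $p=0$, and the second says that $d\ovee d$ exists. This element is again mapped to $0$. By repetition every $2^nd$ exists, so $d=0$ by Lemma~\ref{lem:sums}.

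Now suppose $\hat a\leq\hat b$, and take $p\in P$ with $pb\leq pa$ and $p^\perp a\leq p^\perp b$. For $d\equiv pa\ominus pb$ we have $\hat d=\hat p(\hat a-\hat b)\leq0$, so $d=0$. Hence $a=pa\ovee p^\perp a\leq pb\ovee p^\perp b=b$.
\end{proof}

We may now regard $M$ as a set of functions on $X$, ordered pointwise. It contains the indicator functions of the clopens, and it is closed under products and under sums bounded by $1$.

\begin{lemma}\label{lem:closure}
Let $V\subseteq U$ be a countable union of clopens. Then $\cl V$ is a halvable idempotent. If $M$ is directed complete, this holds for every open $V\subseteq U$.
\end{lemma}
\begin{proof}
If $e=h\ovee h$, then $pe=ph\ovee ph$. So idempotents below a halvable idempotent are halvable, and so is the join $e\ovee e^\perp e'$ of two halvable idempotents $e$ and $e'$. By compactness, every clopen $e\subseteq U$ is therefore halvable, that is, $\frac12e\in M$.

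Write $V$ as a directed union of clopens $e_i$, countable in the first case. By Remark~\ref{rem:stone} and Lemmas~\ref{lem:sums} and~\ref{lem:idempotents},
\[
\textstyle\cl V\ =\ \bigvee_i e_i\ =\ \bigl(\bigvee_i\frac12e_i\bigr)\ovee\bigl(\bigvee_i\frac12e_i\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:representation}
Let $M$ be an $\omega$-complete effect monoid, $X$ the Stone space of its idempotents, and $Y$ the set of points that lie in no halvable idempotent. Then $M\cong E(X,Y)$.
\end{theorem}
\begin{proof}
Only surjectivity remains, so let $f\in E(X,Y)$. The cozero set $\{x\,;\,0<f(x)<1\}$ lies in $U$, so its closure $e$ is a halvable idempotent by Lemma~\ref{lem:closure}. Outside $e$, the function $f$ is the indicator of a clopen $q\leq e^\perp$.

Call $g\colon X\to[0,1]$ a step function if it is locally constant, takes dyadic values, and agrees with $f$ outside $e$. Such a $g$ is the sum of $q$ and finitely many functions $p\,(\frac12e)^n$ with $p\in P$ and $n\geq1$, so $g\in M$.

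Partitioning $e$ into finitely many clopens on which $f$ varies little, we find step functions $g_n\leq f\leq g_n'$ with $g_n'-g_n\leq\frac1n$. Replacing $g_n$ by $\max(g_1,\dotsc,g_n)$, we may assume that the $g_n$ increase. Their supremum $a$ in $M$ satisfies $g_n\leq a\leq g_n'$ for all $n$, so $a=f$.
\end{proof}

\section{Main theorems}\label{sec:main}

It remains to restrict our functions to $\cl U$ and to $Y$.

\begin{theorem}\label{thm:omega}
Let $M$ be an $\omega$-complete effect monoid. Then $M$ embeds into $[0,1]_{C(Z)}\oplus B$ for a basically disconnected compact Hausdorff space $Z$ and an $\omega$-complete Boolean algebra~$B$.
\end{theorem}
\begin{proof}
Let $Z\equiv\cl U$, and let $B$ be the Boolean algebra of clopens of $Y$, viewed as $\{0,1\}$-valued functions. Since $X=Z\cup Y$, the map $f\mapsto(f|_Z,f|_Y)$ embeds $E(X,Y)$ into $[0,1]_{C(Z)}\oplus B$. Closed subsets of $X$ are Stone spaces. By Remark~\ref{rem:stone} it thus suffices to show that the clopens of $F$ have countable joins, for $F=Y$ and for $F=Z$.

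If countably many idempotents are disjoint from $F$, then so is their join. For $F=Y$ this is Lemma~\ref{lem:closure}. For $F=Z$, the join is the closure of a set disjoint from the open set $U$. So it is disjoint from $U$ and, being open, from $Z$.

By compactness, every clopen of $F$ is of the form $p\cap F$ with $p\in P$. If $q\cap F$ contains each $p_n\cap F$, then $(\bigvee_n p_n)\wedge q^\perp=\bigvee_n(p_n\wedge q^\perp)$ is disjoint from $F$. Hence $(\bigvee_n p_n)\cap F$ is the join of the $p_n\cap F$.
\end{proof}

\begin{theorem}\label{thm:directed}
Let $M$ be a directed-complete effect monoid. Then $M\cong[0,1]_{C(Z)}\oplus B$ for an extremally disconnected compact Hausdorff space $Z$ and a complete Boolean algebra~$B$.
\end{theorem}
\begin{proof}
Take $Z$ and $B$ as above. By Lemma~\ref{lem:closure}, $Z$ is a halvable idempotent, so $Z=U$. Thus $X$ is the disjoint union of the clopens $Z$ and $Y$, and $E(X,Y)\cong[0,1]_{C(Z)}\oplus B$. The clopens of $Z$ and of $Y$ form intervals in the complete Boolean algebra $P$, so they are complete too. By Remark~\ref{rem:stone}, $Z$ is extremally disconnected.
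\end{proof}

The following consequences, due to~\cite{WWW}, can be read off from Theorem~\ref{thm:representation}.

\begin{corollary}
An $\omega$-complete effect monoid is commutative and is a lattice. If it has no non-trivial zero divisors, it is isomorphic to $\{0\}$, $\{0,1\}$ or $[0,1]$.
\end{corollary}
\begin{proof}
The first statement holds in $E(X,Y)$. Without zero divisors, $pp^\perp=0$ forces $P=\{0,1\}$, so $X$ has at most one point. The three cases are $X=\emptyset$, $Y=X\neq\emptyset$ and $Y=\emptyset\neq X$.
\end{proof}

\begin{remark}
We never used associativity of the product: the only products in $M$ that we regrouped were meets with idempotents. So on an $\omega$-complete effect algebra, every bi-additive product with unit $1$ is associative and commutative.
\end{remark}

The conclusion of~\cite{WWW} states a duality for directed-complete effect monoids and leaves the $\omega$-complete case open. That case is a by-product of our proof. Let $\mathbf K$ be the category of pairs $(X,Y)$, where $X$ is a basically disconnected compact Hausdorff space, $Y\subseteq X$ is closed, and every cozero set disjoint from $Y$ has closure disjoint from $Y$. Its morphisms $(X,Y)\to(X',Y')$ are the continuous maps $g\colon X\to X'$ with $g(Y)\subseteq Y'$.

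\begin{corollary}
The functor $E$, acting on maps by precomposition, is a dual equivalence between $\mathbf K$ and the category of $\omega$-complete effect monoids with all morphisms.
\end{corollary}
\begin{proof}
Let $(X,Y)$ be in $\mathbf K$. As $X$ is basically disconnected, an increasing sequence $(f_n)$ in $E(X,Y)$ has a supremum $f$ in $[0,1]_{C(X)}$ \cite[3N.5]{GJ}. The closure $e$ of the cozero set $\bigcup_n\{x\,;\,0<f_n(x)<1\}$ is a clopen disjoint from $Y$. The function equal to $f$ on $e$ and to $f^2$ elsewhere also bounds the $f_n$, so $f=f^2$ on $Y$. Hence $E(X,Y)$ is $\omega$-complete. The functor is essentially surjective by Theorem~\ref{thm:representation}, Remark~\ref{rem:stone} and Lemma~\ref{lem:closure}.

A basically disconnected compact Hausdorff space is a Stone space, so $X$ is the Stone space of the idempotents of $E(X,Y)$. The halvable idempotents are the clopens disjoint from $Y$. By Stone duality, a morphism $\alpha\colon E(X',Y')\to E(X,Y)$ acts on idempotents as $g^{-1}$ for a unique continuous $g\colon X\to X'$. It preserves halvability, so $g(Y)\subseteq Y'$. Applying~\eqref{eq:unique} at the point $g(x)$ to both $f\mapsto\alpha(f)(x)$ and $f\mapsto f(g(x))$ shows that $\alpha(f)=f\circ g$. So $E$ is full and faithful.
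\end{proof}

\section{Conclusion and outlook}

The structure theory of $\omega$-complete effect monoids reduces to one fact: any two elements are comparable near each point of the Stone space of the idempotents. The dichotomy between sharp and probabilistic logic is then decided point by point, according to whether the unit can be halved nearby.

Our argument needs $\omega$-completeness to produce enough idempotents. It therefore does not settle the question of~\cite{WWW} whether every Archimedean effect monoid embeds into a directed-complete one. For instance, $[0,1]_{C(X)}$ has no non-trivial idempotents when $X$ is connected, so a proof along these lines would need another source of points.

\end{document}
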